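\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand\Aut{\mathrm{Aut}}
\newcommand\C{\mathrm{C}}
\newcommand\Cay{\mathrm{Cay}}
\newcommand\Cen{\mathbf{C}}
\newcommand\Z{\mathbf{Z}}
\newcommand\calE{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A criterion for graphical regular representations]{A short proof of a criterion for graphical regular representations of $(2,p)$-generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xia proved that certain Cayley graphs of valency $k\geq5$ on $(2,p)$-generated groups are graphical regular representations (GRRs) as soon as no nontrivial group automorphism preserves the connection set. This paper gives a short, self-contained proof, using nothing beyond Sylow's theorem and the basic properties of $2$-groups. The hypotheses are weakened along the way: any prime $p>k$ is allowed, and the restriction on subgroups of small index is needed only for index $2$ and odd $k$.
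\end{abstract}

\maketitle

\section{Introduction}

Every finite group arises as the full automorphism group of a graph, by a 1939 theorem of Frucht~\cite{Frucht1939}, and Sabidussi~\cite{Sabidussi1957} showed in 1957 that the graph can be chosen regular of any given valency $k\geq3$. It is much more demanding to ask that the group act regularly on the vertices. The graph is then a \emph{graphical regular representation (GRR)} of the group. The classification of the finite groups with a GRR was completed by Godsil~\cite{Godsil1978}, but it gives no control over the valency.

Let $G$ be a finite group, and let $S=S^{-1}\subseteq G\setminus\{1\}$. The \emph{Cayley graph} $\Gamma=\Cay(G,S)$ has the elements of $G$ as vertices and the pairs $\{g,sg\}$, with $g\in G$ and $s\in S$, as edges. We regard $G$ as a subgroup of $\Aut(\Gamma)$ acting by right multiplication, so that $\Gamma$ is a GRR of $G$ precisely when $\Aut(\Gamma)=G$. The group
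\[
\Aut(G,S)=\{\alpha\in\Aut(G)\mid S^\alpha=S\}
\]
also acts on $\Gamma$ and fixes the vertex $1$. It must therefore be trivial if $\Gamma$ is a GRR, and one would like to know when the converse holds.

Godsil~\cite{Godsil1983} obtained a converse for some cubic Cayley graphs of \emph{$(2,p)$-generated} groups, the groups generated by an involution and an element of prime order $p$. Building on this, Xia~\cite[Theorem~1.2]{Xia2023} obtained one for each valency $k\geq5$, and used it to find $k$-valent GRRs of large alternating and classical groups. We prove Xia's theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Let $k\geq5$ be an integer, let $p>k$ be a prime, and let $G$ be a finite group generated by elements $x$ and $y$ such that $x^p=y^2=1$ and $yxy\notin\langle x\rangle$. Put $r=\lfloor(k-1)/2\rfloor$, $R=\{x^i\mid 1\leq|i|\leq r\}$ and $\Gamma=\Cay(G,S)$, where
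\[
S=
\begin{cases}
R\cup\{y\}&\textup{ for odd }k\\
R\cup\{y,x^{-1}yx\}&\textup{ for even }k.
\end{cases}
\]
If $k$ is even, or if $G$ has no subgroup of index $2$, then $\Aut(\Gamma)=G\rtimes\Aut(G,S)$. In particular, $\Gamma$ is then a GRR of $G$ exactly when $\Aut(G,S)=1$.
\end{theorem}

The hypotheses in~\cite{Xia2023} are that $p\geq3\lceil k/2\rceil-2$ and that every proper subgroup of $G$ has index at least $4$. Since $3\lceil k/2\rceil-2>k$ for $k\geq5$, Theorem~\ref{thm:main} contains that result in full.

Xia's proof passes to the quotient graph on the cosets of $\langle x\rangle$ and shows that $\Aut(\Gamma)$ acts faithfully on it. It identifies the local action from the normality of circulants of prime order~\cite[Example~2.2]{Xu1998}, deduces that the vertex stabilizer is solvable, and then appeals to a theorem of Weiss~\cite{Weiss1974} on arc-transitive graphs of prime valency. Our proof, given in Section~\ref{sec:main}, needs none of these steps. A count of triangles shows that the edges $\{g,xg\}$ are preserved. For even $k$, the theorem then follows by inspecting the neighbors of two vertices. For odd $k$, it follows from a three-paragraph argument on groups (Lemma~\ref{lem:key}).

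The use of the cosets of $\langle x\rangle$, and the aim of bounding the vertex stabilizer by $4$, come from~\cite{Godsil1983,Xia2023}. In the situation where we apply it, Lemma~\ref{lem:key} is a consequence of Weiss's theorem, so our contribution there is only the direct proof. Its idea, to play the abelian subgroups of largest order against the center, is that of Thompson factorization (see~\cite[\S9.2]{KS2004}). Factorization methods were applied to arc-transitive graphs by Weiss~\cite{Weiss1979}, and later by Giudici and Morgan~\cite{GM2015}. In our setting the relevant subgroup has index at most $2$, and this reduces the method to a comparison of orders. No result from these works is assumed below.

\section{Preliminaries}

All groups in this paper are finite. We write $X^g=g^{-1}Xg$ for the conjugate of a subgroup $X$, and $\Z(X)$ for its center. We use Sylow's theorem and the fact that every nontrivial normal subgroup of a $2$-group meets the center nontrivially.

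The stabilizer of a vertex $v$ in a group $A$ of graph automorphisms is written $A_v$. Both parts of the following lemma are standard; part~(b) is a case of a result of Godsil~\cite{Godsil1981}.

\begin{lemma}\label{lem:basic}
Let $A=\Aut(\Cay(G,S))$, so that $A=A_1G$ and $A_1\cap G=1$.
\begin{enumerate}[{\rm (a)}]
\item A subgroup of $A_1$ that is normalized by $G$ is trivial.
\item If $G$ is normal in $A$, then $A_1=\Aut(G,S)$, and so $A=G\rtimes\Aut(G,S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subgroup as in part~(a) lies in $(A_1)^g=A_g$ for all $g\in G$, and so fixes every vertex. For part~(b), let $\alpha\in A_1$ and $g\in G$. Then $\alpha^{-1}g\alpha$ belongs to $G$ and sends the vertex $1$ to the image of the vertex $g$ under $\alpha$. Thus $\alpha$ acts on the vertex set $G$ just as it does by conjugation, and so is an automorphism of $G$. It preserves $S$, the neighborhood of $1$. Hence $A_1\leq\Aut(G,S)$, and the reverse inclusion is clear.
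\end{proof}

\section{Normal Cayley graphs of $(2,p)$-generated groups}\label{sec:main}

We begin with the lemma that settles the case of odd valency.

\begin{lemma}\label{lem:key}
Let $K\leq P\leq B\leq A$ be groups with $|P:K|\leq2$ and $|B:P|=p$, where $p\geq5$ is prime. Let $x\in B$ be an element of order $p$ normalizing $K$, and let $y\in A$ be an involution normalizing $P$. Suppose that
\begin{equation}\label{eq:core}
\text{no nontrivial subgroup of $P$ is normalized by both $x$ and $y$.}
\end{equation}
Then $|P|\leq4$.
\end{lemma}

\begin{proof}
We may assume $P\neq1$. Then $P^x\neq P$ by~\eqref{eq:core}, and so $B=\langle P,P^x\rangle$ as $|B:P|$ is prime. Since $|P:K|\leq2$, the groups $P$ and $K$ have the same elements of odd order. These generate a subgroup normalized by $x$ and $y$, so~\eqref{eq:core} shows that $P$ is a $2$-group.

Next we show that $x$ centralizes $Z=\Z(K)$. Let $\calE$ be the set of abelian subgroups of $P$ of largest order. If all of them were contained in $K$, then both $x$ and $y$ would permute $\calE$ and normalize the subgroup it generates, contrary to~\eqref{eq:core}. So some $E\in\calE$ is not contained in $K$, and $P=KE$. As $(E\cap K)Z$ is abelian,
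\[
|E|\geq|(E\cap K)Z|=\tfrac12|E|\cdot|Z:Z\cap E|.
\]
Hence $Z\cap E$ and its conjugate $Z\cap E^x$ have index at most $2$ in $Z$. Their intersection is centralized by $\langle K,E,E^x\rangle=\langle P,P^x\rangle=B$, and in particular by $x$. Thus $C=\Cen_Z(x)$ has index at most $4$ in $Z$. The orbits of $\langle x\rangle$ on $Z\setminus C$ have length $p$, so $p$ divides $|C|(|Z:C|-1)$. Since $|C|$ is a power of $2$ and $p\geq5$, this forces $C=Z$.

Finally, $N=K\cap K^y$ is normal in $P$, has index at most $4$ in $P$, and is normalized by $y$. The subgroup $N\cap\Z(P)$ is normalized by $y$, and it is centralized by $x$ because it lies in $Z$. By~\eqref{eq:core} it is trivial. Since $P$ is a $2$-group, it follows that $N=1$, and so $|P|\leq4$.
\end{proof}

From now on we adopt the notation of Theorem~\ref{thm:main}, and write $A=\Aut(\Gamma)$ and $H=\langle x\rangle$. The condition $yxy\notin H$ gives $|H|=p$, $y\notin H$ and $H\cap H^y=1$. Note also that $r\geq2$, and that $p\geq2r+3$ because $p$ is odd and $p>k\geq2r+1$. The edges $\{g,xg\}$ with $g\in G$ form a $p$-cycle on each right coset of $H$, which we call the \emph{cycle} of that coset.

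\begin{lemma}\label{lem:cycles}
The group $A$ preserves the set of edges $\{g,xg\}$ with $g\in G$. Hence it permutes the right cosets of $H$ together with their cycles.
\end{lemma}

\begin{proof}
A triangle in $\Gamma$ yields a relation $s_1s_2s_3=1$ with $s_1,s_2,s_3\in S$. No involution occurs twice among the $s_i$, as the remaining factor would be $1$. If exactly one $s_i$ is an involution then $y\in H$, and if exactly two are then $y\cdot x^{-1}yx\in H$. Both are impossible. Since $S$ contains at most two involutions, every $s_i$ lies in $R$, and so each triangle lies within a coset of $H$.

Each edge within a coset is a translate under $G$ of $\{1,x^i\}$ for some $i$ with $1\leq i\leq r$. With $I=R\cup\{1\}$, the number of triangles containing this edge is
\[
|I\cap Ix^i|-2=2r-1-|Ix^i\setminus I|.
\]
As $p\geq2r+3$, neither $x^{r+1}$ nor $x^{r+2}$ is in $I$. Hence $Ix\setminus I=\{x^{r+1}\}$, whereas $Ix^i\setminus I$ contains both $x^{r+1}$ and $x^{r+2}$ if $2\leq i\leq r$. Since $2r-2>0$, the edges $\{g,xg\}$ are therefore precisely the edges of $\Gamma$ lying in $2r-2$ triangles.
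\end{proof}

Let $B$ and $K$ be the setwise and pointwise stabilizers in $A$ of the set of vertices $H$. By Lemma~\ref{lem:cycles}, $A_1\leq B$ and $A_1$ acts on the cycle of $H$, fixing a vertex. Moreover, the subgroup $H$ of $B$ is regular on this cycle. Consequently,
\begin{equation}\label{eq:indices}
|A_1:K|\leq2,\qquad|B:A_1|=p\qquad\text{and}\qquad K^x=K.
\end{equation}

\begin{lemma}\label{lem:bound}
The following statements hold:
\begin{enumerate}[{\rm (a)}]
\item if $k$ is even, then $|A_1|\leq2$;
\item if $k$ is odd, then $y$ normalizes $A_1$ and $|A_1|\leq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $k$ is even. Outside $H$, the neighbors of $1$ are $y\in Hy$ and $x^{-1}yx\in Hyx$, and the neighbors of $x^{-1}$ are $x^{-1}y\in Hy$ and $yx^{-1}\in Hyx^{-1}$. The cosets $Hyx^{-1}$, $Hy$ and $Hyx$ are distinct because $H\cap H^y=1$. Since $K$ fixes $1$ and $x^{-1}$, it stabilizes $Hy$, the only one of these cosets that contains a neighbor of each. It then fixes $y$ and $x^{-1}y$, which are consecutive on the cycle of $Hy$, and so it fixes $Hy$ pointwise. This means that $K\leq K^y$, whence $K^y=K$. Now $K$ is normalized by $\langle x,y\rangle=G$, so $K=1$ by Lemma~\ref{lem:basic}(a), and $|A_1|\leq2$ by~\eqref{eq:indices}.

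Suppose that $k$ is odd. Then $y$ is the only neighbor of $1$ outside $H$, so $A_1\leq A_y=(A_1)^y$, and $y$ normalizes $A_1$. By~\eqref{eq:indices} and Lemma~\ref{lem:basic}(a), the hypotheses of Lemma~\ref{lem:key} hold with $P=A_1$. Thus $|A_1|\leq4$.
\end{proof}

The theorem now follows quickly.

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
By Lemma~\ref{lem:basic}(b), it is enough to show that $G$ is normal in $A$. For even $k$ this holds because $|A:G|=|A_1|\leq2$ by Lemma~\ref{lem:bound}(a).

Let $k$ be odd. By~\eqref{eq:indices} and Lemma~\ref{lem:bound}(b), $|B:H|=|A_1|\leq4<p$, so $H$ is normal in $B$ by Sylow's theorem. Hence $A_1$ normalizes $H$, and since $A_1=(A_1)^y$, it also normalizes $H^y$. The subgroup $\langle H,H^y\rangle$ contains $x$ and is normalized by $y$, so it has index at most $2$ in $G$, and by hypothesis it equals $G$. Therefore $A_1$ normalizes $G$, and $G$ is normal in $A=A_1G$.
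\end{proof}

We close by observing that, for odd $k$, normality can fail if $G$ has a subgroup of index $2$. Take $G=\C_p\wr\C_2=(\langle x\rangle\times\langle z\rangle)\rtimes\langle y\rangle$ with $z=yxy$. The map $y^ex^az^b\mapsto y^ex^{-a}z^b$ is an automorphism of $\Gamma$ that fixes $1$, $y$ and $yxy$ but moves $x$. It is therefore not an automorphism of $G$, and by Lemma~\ref{lem:basic}(b), $G$ is not normal in $\Aut(\Gamma)$.

\end{document}
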